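\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}

\def\bN{\mathbb N}
\def\bP{\mathbb P}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bT{\mathbb T}
\def\bZ{\mathbb Z}
\def\hZ{\widehat{\mathbb Z}}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ld{\underline d}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Fr}[1]{\widehat{#1}}

\begin{document}

\title[Optimal densities in Waring-type problems]{Optimal density thresholds in the Waring and Waring--Goldbach problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11P05, 11P32 (primary); 11B13, 11B30, 11P55 (secondary)}
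\keywords{Waring's problem, Waring--Goldbach problem, lower density, transference, sumsets}

\begin{abstract}
Let $k \ge 2$, and let $s > k^2+k$ exceed an absolute constant. We show that if a set of primes has relative lower density greater than $\max\{1/2, s^{-1/k}\}$, then every large admissible integer is a sum of $s$ many $k^{\mathrm{th}}$ powers of its elements. This threshold is optimal. We also find the optimal threshold in Waring's problem, except when $k$ is odd and $s = 2^k + O(k)$. For sets of small lower density $\alpha$, we show that the worst-case number of summands is exactly $\lfloor \alpha^{-k} \rfloor + 1$ for primes, and asymptotically $\alpha^{-k}$ for integers. The proofs combine transference to a locally compact group with the addition theorems of Dyson and Kneser.
\end{abstract}

\maketitle

\section{Introduction}

How dense must a set $A$ of integers, or of primes, be for the equation
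\begin{equation} \label{MainEq}
x_1^k + \cdots + x_s^k = n
\end{equation}
to be soluble over $A$ for all large admissible $n$? Let $\cS$ be the set $\bN$ of positive integers or the set $\bP$ of primes, and for $A \subseteq \cS$ put
\[
\ld(A) = \liminf_{X \to \infty} \frac{|A \cap [1,X]|}{|\cS \cap [1,X]|}.
\]
For sums of three primes the question was studied by Li and Pan \cite{LP2010}, and Shao \cite{Sha2014} found the optimal threshold $5/8$. Over finite fields of large characteristic, and over suitably rough cyclic rings, Chow, Lim and Mudgal \cite{CLM} showed that the threshold is $1/s$ for all $k$ and all $s \ge 3$; see also Lim \cite{Lim2025} for squares. We consider here the original problem over $\bN$ and $\bP$, with $k \ge 2$.

Given a prime $p$ with $p^\tau \,\|\, k$, let $q_p = p^{\tau+1}$, except that $q_2 = 2^{\tau+2}$ when $k$ is even. Put
\[
R_k = \prod_{(p-1) \mid k} q_p.
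\]
Then $x^k \equiv 1 \bmod R_k$ whenever $(x,R_k) = 1$. We write $R = R_k$ if $\cS = \bP$ and $R = 1$ if $\cS = \bN$, and call $n$ \emph{admissible} if $n \equiv s \bmod R$.

For primes, Gao \cite{Gao} proved that $\ld(A) > 1 - 1/(2k)$ suffices when
\begin{equation} \label{OldRange}
s > \max\{k^2+k, \ 16k\omega(k) + 4k + 3\},
\end{equation}
where $\omega(k)$ counts the prime divisors of $k$. Most later work concerns squares. There Lacey, Mousavi, Rahimi and Vempati \cite{LMRV}, improving on \cite{Lim2025}, reached density $1/\sqrt2$ for $s \ge 8$, and asked whether this is the true threshold for large $s$. For five prime squares the threshold lies between $7/10$ and $3/4$, by \cite{LMRV} and Zhao \cite{Zha2026}. To our knowledge, its value has not been determined for any pair $(k,s)$ with $k \ge 2$. Our first result determines it throughout a range containing \eqref{OldRange}.

\begin{thm} \label{thm1}
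Let $k \ge 2$ and $s \ge \max\{k^2+k+1, 12k\}$, or let $k = 2$ and $s \ge 14$. Let $A \subseteq \bP$ satisfy
\[
\ld(A) > \max\{ 1/2, \ s^{-1/k} \}.
\]
Then, for all large admissible $n$, there are $\gg_{A,k,s} n^{s/k-1} (\log n)^{-s}$ solutions $\mathbf x \in A^s$ to \eqref{MainEq}.
\end{thm}

\noindent In particular, the threshold for $s \ge 14$ prime squares is $1/2$.

For integers, Salmensuu \cite{Sal2021} obtained a sufficient density which exceeds $2^{-1/k}$, assuming \eqref{OldRange} and $n \equiv s \bmod R_k$. He expected that the congruence condition could be removed, and that the threshold should be $1 - 1/p_k$, where $p_k$ is the largest prime with $(p_k - 1) \mid k$. Zhao \cite{Zha2026} has shown that the threshold for five squares is $5/6$. For larger $s$, Salmensuu's prediction is correct after the same adjustment as in Theorem \ref{thm1}.

\begin{thm} \label{thm2}
There is an absolute constant $C$ with the following property. Let $k \ge 2$ and $s \ge \max\{k^2+k+1, C\}$. If $k$ is odd, assume also that $|s - 2^k| \ge Ck$. Let $A \subseteq \bN$ satisfy
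\[
\ld(A) > \max\{ 1 - 1/p_k, \ s^{-1/k} \}.
\]
Then, for all large $n$, there are $\gg_{A,k,s} n^{s/k-1}$ solutions $\mathbf x \in A^s$ to \eqref{MainEq}.
\end{thm}

Sparser sets may be confined to a residue class. Once this is taken into account, the condition $\ld(A) > s^{-1/k}$ alone suffices for primes.

\begin{thm} \label{thm3}
There is an absolute constant $C$ with the following property. Let $k \ge 2$ and $s \ge \max\{k^2+k+1, C\}$. Let $A$ be a set of primes not dividing $R_k$, with $\ld(A) > s^{-1/k}$. Fix $a_0 \in A$, and put $D = \gcd\{a^k - a_0^k : a \in A\}$. Then \eqref{MainEq} is soluble over $A$ for all large $n \equiv s a_0^k \bmod D$.
\end{thm}

\noindent Thus $\lfloor \alpha^{-k} \rfloor + 1$ summands suffice when $\alpha = \ld(A) > 0$ is small in terms of $k$. For integers we have the same bound asymptotically.

\begin{thm} \label{thm4}
Let $k \ge 2$, and let $A \subseteq \bN$ have $\gcd(A) = 1$ and $\ld(A) = \alpha > 0$. Then every large integer is a sum of at most
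\[
\alpha^{-k} \big( 1 + O_k(\alpha^{1/6}) \big)
\]
many $k^{\mathrm{th}}$ powers of elements of $A$.
\end{thm}

That boundedly many summands suffice goes back to Schnirelmann \cite{Sch1933}; see also \cite{Sal2021}. For $k=2$, the order of magnitude $\alpha^{-2}$ can be deduced from Zhao's bounds \cite{Zha2026} for sums of three squares.

The next two examples show that the thresholds in Theorems \ref{thm1}--\ref{thm3}, and the main term in Theorem \ref{thm4}, are optimal.

\begin{exmp} \label{gaps}
Let $0 < \alpha < 1$, and take admissible $n_1, n_2, \ldots$ with $n_{j+1}/n_j \to \infty$. Form $A$ by deleting from $\cS$ all $x$ such that $\alpha^k n_j \le x^k \le n_j$ for some $j$, and all primes dividing $R$. Then $\ld(A) = \alpha$, and any representation of $n_j$ needs more than $\alpha^{-k}$ summands. Moreover $\gcd(A) = 1$, and $D = R_k$ if $\cS = \bP$.
\end{exmp}

\begin{exmp}
The primes with $p^k \equiv 1 \bmod 2R_k$ have relative density $1/2$, and only represent $n \equiv s \bmod 2R_k$. The integers coprime to $p_k$ have density $1 - 1/p_k$, and only represent $n \equiv s \bmod p_k$.
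\end{exmp}

The side conditions on $s$ cannot simply be deleted.

\begin{exmp}
Let $k = 3$ and $s = k^2+k+1 = 13$. The primes $p > 7$ with $p^3 \equiv 1$ modulo $7$ or modulo $9$ have relative density $3/4$. If $n \equiv 1 \bmod 7$ and $n \equiv 6 \bmod 9$, then at least six of the cubes in \eqref{MainEq} must be $-1$ modulo $7$, and eight others must be $-1$ modulo $9$. This is impossible.

Next, let $k \ge 3$ be odd and $s = 2^k - 2$. The integers that are even or $1$ modulo $2^k$ have density $1/2 + 2^{-k} > s^{-1/k}$, and represent no $n \equiv -1 \bmod 2^k$.
\end{exmp}

If we allow a few more summands than Example \ref{gaps} demands, then the condition $s > k^2+k$ can be dropped.

\begin{thm} \label{thm5}
Let $k \ge 2$, $A \subseteq \cS$ and $\alpha = \ld(A)$. Then \eqref{MainEq} is soluble over $A$ for all large admissible $n$ in each of the following cases, where $C'$ is an absolute constant.
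\begin{enumerate}[(i)]
\item $\cS = \bP$, $\alpha > 1/2$ and $s \ge \alpha^{-k} + 4k \log k + 9k$.
\item $\cS = \bN$, $\alpha > 1 - 1/p_k$ and $s \ge \alpha^{-k} + 4k \log k + C' k \log\log 3k$.
\end{enumerate}
\end{thm}

\noindent At the densities of Gao and Salmensuu one has $\alpha^{-k} \le 2$, so \eqref{OldRange} is replaced by $s \ge (4+o(1))k \log k$. This matches the leading term in the bound of Kumchev and Wooley \cite{KW2017} for the set of all primes.

Our method also recovers the threshold $1/s$ of \cite{CLM} for sets with neither gaps nor congruence bias.

\begin{corollary} \label{equi}
There is an absolute constant $C$ with the following property. Let $k \ge 2$ and $s \ge \max\{k^2+k+1, C\}$. Suppose that $A \subseteq \cS$ has the same relative natural density $\alpha > 1/s$ in every infinite set $\cS \cap (a + q\bZ)$. Then \eqref{MainEq} is soluble over $A$ for all large admissible $n$.
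\end{corollary}

\noindent For $\alpha < 1/s$, the set of $x \in \cS$ with $\sqrt2 x^k \in (0,\alpha) \bmod 1$ is a counterexample.

We do not determine the threshold for small $s$, such as for five prime squares, nor in the window excluded from Theorem \ref{thm2}.

\bigskip

We close with an outline of the argument. Along a sequence of unrepresented $n$, the $k^{\mathrm{th}}$ powers of $A$ have a limiting relative density $g(t,b)$. Here $t \in [0,1]$ records size relative to $n$, and the profinite integer $b$ records residue classes. We show that $n$ is represented if, robustly, there are points $(t_i,b_i)$ summing to $(1,n)$ with all $g(t_i,b_i) > 0$ and $\sum_i g(t_i,b_i) > 1$. The corresponding step in \cite{Sal2021} requires a sum exceeding $s/2$. The gain comes from applying, on a torus, the popular Cauchy--Davenport lemma that produces the threshold in \cite{CLM}. It means that only a few variables need to lie where $A$ is dense. These variables solve the congruence problem. Dyson's theorem for distinct summands then shows that reserving them costs nothing in the real problem, and this gives the exact value $s^{-1/k}$.

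\subsection*{Organisation}
In \S\ref{Prelim} we collect addition theorems and exponential sum estimates. We prove the transference principle in \S\ref{Transfer}, and solve the congruence problems in \S\ref{Local}. The main results are deduced in \S\ref{Global}.

\subsection*{Notation}
Throughout, $k \ge 2$ and $e(\theta) = e^{2\pi i \theta}$, and $\bT = \bR/\bZ$. We write $hU$ for the $h$-fold sumset of $U$, and $U^{(k)} = \{x^k : x \in U\}$. The symbol $|U|$ denotes cardinality or Lebesgue measure, as appropriate. The ring $\hZ = \prod_p \bZ_p$ contains $\bZ$ as a dense subring, and its characters are $b \mapsto e(\xi b)$ for $\xi \in \bQ/\bZ$. Compact groups carry Haar probability measure. In estimates involving $n$, we assume that $n$ is large, and implied constants may depend on the fixed data. Elsewhere they depend only on the indicated parameters.

\section{Preliminaries} \label{Prelim}

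\subsection{Addition theorems}

Let $U_1, \ldots, U_r \subseteq \bZ/p^e\bZ$ be non-empty, and suppose that the elements of each $U_j$ are distinct modulo $p$. Iterating the Cauchy--Davenport--Chowla theorem \cite[Lemma 2.14]{Vau1997} gives
\begin{equation} \label{Chowla}
|U_1 + \cdots + U_r| \ge \min \Big\{ p^e, \ 1 + \sum_{j \le r} (|U_j| - 1) \Big\}.
\end{equation}
We also use a standard consequence of Kneser's theorem \cite[Theorem 5.5]{TV2006}.

\begin{lemma} \label{Kneser}
Let $U_1, \ldots, U_r$ be non-empty subsets of a finite abelian group $G$, none lying in a coset of a proper subgroup. If $\sum_j |U_j| \ge 2|G|$, then $U_1 + \cdots + U_r = G$.
\end{lemma}

\begin{proof}
Suppose that the stabiliser $H$ of the sumset is proper. Then $|U_j + H| \ge 2|H|$ for all $j$. By Kneser's theorem, the sumset has size at least
\[
|H| + \sum_j (|U_j + H| - |H|) > \frac12 \sum_j |U_j| \ge |G|,
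\]
which is absurd.
\end{proof}

\begin{lemma} \label{torus}
Let $\gamma_1, \ldots, \gamma_s \in (0,1]$ have sum exceeding $1$. There is $c > 0$, depending only on the $\gamma_i$, such that for all $\ell \ge 0$ and all measurable $F_i : \bT^\ell \to [0,1]$ with $\int F_i \ge \gamma_i$, we have $F_1 * \cdots * F_s \ge c$ everywhere.
\end{lemma}

\begin{proof}
The case $\ell = 0$ is trivial. Choose $\delta > 0$ so that the numbers $\gamma_i - 3\delta$ are positive and have sum exceeding $1$. By \cite[Lemma 2.3]{CLM}, which rests on work of Green and Ruzsa \cite{GR2005}, there are $c', M > 0$ with the following property. If every proper subgroup of a finite abelian group $G$ has index at least $M$, and $U_i \subseteq G$ has density at least $\gamma_i - 3\delta$, then each element of $G$ has at least $c'|G|^{s-1}$ representations in $U_1 + \cdots + U_s$.

By translation, it suffices to bound the convolution at $0$. By approximation in $L^1$, we may assume that the $F_i$ are continuous with $\int F_i > \gamma_i - \delta$. For a large prime $p$, take $G = (p^{-1}\bZ/\bZ)^\ell$ and $U_i = \{z \in G : F_i(z) \ge \delta\}$. Letting $p \to \infty$ gives $F_1 * \cdots * F_s(0) \ge c'\delta^s$.
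\end{proof}

Dyson's theorem \cite{Dys1945} includes the following statement. If $A_1, \ldots, A_s$ are sets of non-negative integers containing $0$, and $\sum_i |A_i \cap [1,m]| \ge m$ for $m = 1, \ldots, M$, then $M \in A_1 + \cdots + A_s$. We need a continuous version; compare Macbeath \cite{Mac1961} for two summands.

\begin{lemma} \label{Dyson}
Let $T, \delta > 0$. Let $E_1, \ldots, E_s \subseteq (0,\infty)$ be measurable sets, each meeting every interval $(0,t)$ in positive measure, such that
\[
\sum_{i \le s} |E_i \cap (0,t)| \ge (1+\delta) t \qquad (0 < t \le T).
\]
Then $T \in E_1 + \cdots + E_s$.
\end{lemma}

\begin{proof}
Discarding null sets, we may assume that $T \notin E_i$ and that every point of $E_i$ is a density point. For each $l \ge 0$, choose a compact subset of $E_i \cap [2^{-l-1}T, 2^{-l}T]$ omitting measure at most $2^{-l}T\delta/(4s)$. Let $K_i$ be the union of these sets and $\{0\}$. Then $K_i$ is compact, and $\sum_i |K_i \cap (0,t)| \ge t$ for $0 < t \le T$.

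Apply Dyson's theorem to
\[
A_i = \{0\} \cup \{ 1 \le j \le M : K_i \cap ((j-1)T/M, \ jT/M] \ne \emptyset \}.
\]
It shows that $T$ is within $sT/M$ of $K_1 + \cdots + K_s$. As $M$ is arbitrary, $T = t_1 + \cdots + t_s$ with $t_i \in K_i$. At least two of the $t_i$ are non-zero, say $t_1$ and $t_2$. These are density points, so $E_1 + E_2$ contains a neighbourhood of $t_1 + t_2$. We may therefore replace each vanishing $t_i$ by a small element of $E_i$, and adjust $t_1, t_2$ to compensate.
\end{proof}

\subsection{Exponential sums}

Let $A \subseteq \cS$ and $P = n^{1/k}$. Put $w(x) = 1$ if $\cS = \bN$ and $w(x) = \log x$ if $\cS = \bP$. Define measures on $\bZ$ by
\[
\lambda = \frac1P \sum_{x \in \cS, \ x \le P} w(x) \delta_{x^k}, \qquad \nu = \frac1P \sum_{x \in A, \ x \le P} w(x) \delta_{x^k}.
\]
Both have mass at most $2$. We write $\Fr\nu(\theta) = \sum_y \nu(y) e(\theta y)$, and $f(\theta) = P^{-1} \sum_{x \le P} e(\theta x^k)$. For $\theta$ near a reduced fraction $a/q$, and for a small fixed $\eta = \eta(k) > 0$, set
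\[
\Upsilon(\theta) = q^{\eta - 1/k} (1 + n|\theta - a/q|)^{-1/k}.
\]
We quote three standard estimates.

\begin{enumerate}
\item[(E1)] If $q \le P$ and $|q\theta - a| \le P/(2kn)$, then $f(\theta) \ll \Upsilon(\theta)$. Off these arcs, $f(\theta) \ll P^{-1/k^2}$. The first bound follows from \cite[Theorems 4.1 and 4.2]{Vau1997}. The second follows from Weyl's inequality if $k = 2$, and otherwise from \cite[Theorem 5.2]{Vau1997} and \cite{BDG2016}.
\item[(E2)] For each $L$ there is $L'$ such that $\Fr\lambda(\theta) \ll \Upsilon(\theta)$ if $q \le (\log P)^{L'}$ and $|\theta - a/q| \le (\log P)^{L'}/n$, while $\Fr\lambda(\theta) \ll (\log P)^{-L}$ off these arcs. For integers this follows from (E1). For primes it follows from the Siegel--Walfisz theorem and \cite[Theorem 10 and Lemma 8.5]{Hua1965}.
\item[(E3)] For each $\eps > 0$ we have $\int_\bT |f|^{k^2} \ll n^{\eps-1}$, by \cite[Corollary 14.7]{Woo2019}. For $k = 2$ we have the classical bound $\int_\bT |f|^4 \ll n^{-1} \log P$.
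\end{enumerate}

By (E2), for each fixed $\delta > 0$,
\begin{equation} \label{Weyl}
|\Fr\lambda(\theta)| \ge \delta \quad \Longrightarrow \quad |\theta - a/q| \ll_\delta 1/n \ \text{ for some } a \in \bZ, \ q \ll_\delta 1.
\end{equation}

\begin{lemma} \label{mean}
Let $\upsilon_0$ be a finitely supported probability measure on $\bZ$. Suppose either that $u = k^2+k$, or that $u = 2k+4$ and $\sum_y \upsilon_0(y)^2 \ll P^{2/k}/n$. Then
\[
\int_\bT |\Fr\nu|^u |\Fr{\upsilon_0}|^2 \ll n^{-1}.
\]
\end{lemma}

\begin{proof}
For integers $v > 2k$, the integrals of $\Upsilon^v$ over all arcs sum to $O(1/n)$. We first claim that
\[
\int_\bT |f|^{u-2} |\Fr{\upsilon_0}|^2 \ll n^{-1} \log P.
\]
If $(k,u) = (2,6)$, this follows from (E3). Otherwise $u - 2 > 2k$, so the arcs in (E1) contribute $O(1/n)$. So does their complement. Indeed, in the first case $u - 2 > k^2$, and we combine (E1) with (E3). In the second case $|f|^{u-2} \ll P^{-2/k}$ there, and we use Parseval's identity.

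Even moments count solutions to equations with non-negative weights. Hence $\int |\Fr\lambda|^{u-2} |\Fr{\upsilon_0}|^2 \ll n^{-1} (\log P)^{u-1}$. Now (E2), with $L = u$, gives $\int |\Fr\lambda|^{u} |\Fr{\upsilon_0}|^2 \ll n^{-1}$. As $u$ is even and $0 \le \nu \le \lambda$, the lemma follows.
\end{proof}

\subsection{Local densities}

Let $\rho = \rho_\cS$ be the distribution of $x^k$, where $x$ is uniform in $\hZ$ if $\cS = \bN$, and in $\hZ^\times$ if $\cS = \bP$. Its support $Z = Z_\cS$ lies in $1 + R\hZ$. For a Borel set $B \subseteq \hZ$, let $\rho_B$ be the restriction of $\rho$ to $B$, and let $B^* \subseteq Z$ be the support of $\rho_B$. Then $B^*$ is closed and $\rho(B^*) \ge \rho(B)$.

\begin{lemma} \label{singular}
Let $s \ge 2k+3$, and let $B_1, \ldots, B_s \subseteq \hZ$ be Borel sets.
\begin{enumerate}[(a)]
\item The measure $\rho_{B_1} * \cdots * \rho_{B_s}$ has a continuous density $\Psi_{\mathbf B}$, and
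\[
\| \Psi_{\mathbf B} - \Psi_{\mathbf B'} \|_\infty \ll_k \sum_i \rho(B_i \triangle B_i').
\]
\item Suppose that all $\rho(B_i) > 0$, and that $B_1^* + \cdots + B_m^* = m + R\hZ$ for some $m \le s - 2k - 2$. Then $\Psi_{\mathbf B} > 0$ on $s + R\hZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Fr\rho(a/q) \ll_k q^{\eta - 1/k}$ for $(a,q) = 1$, by \cite[Theorem 4.2]{Vau1997} and \cite[Lemma 8.5]{Hua1965}. Comparing weighted counts of solutions to a congruence modulo $M!$, and letting $M \to \infty$, we find that
\[
\sum_{\xi \in \bQ/\bZ} |\Fr{\rho_B}(\xi)|^{2k+2} \le \sum_{\xi \in \bQ/\bZ} |\Fr\rho(\xi)|^{2k+2} \ll_k 1
\]
for every $B$. By H\"older's inequality, a convolution of at least $2k+2$ measures $\rho_B$ has an absolutely convergent Fourier series. Changing one set at a time gives the bound in (a).

For (b), the continuous density of $\rho_{B_{m+1}} * \cdots * \rho_{B_s}$ is positive near some $b_0 \in s - m + R\hZ$. If $b \in s + R\hZ$, then $b - b_0$ lies in the support of $\rho_{B_1} * \cdots * \rho_{B_m}$, so $\Psi_{\mathbf B}(b) > 0$.
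\end{proof}

\section{A transference principle} \label{Transfer}

This section gives a form of Green's transference principle \cite{Gr2005} that needs no $W$-trick. The treatment of the large spectrum goes back to Bourgain \cite{Bou1989}. Modelling a set on the product of an interval, a group of residues and a torus is familiar from the arithmetic regularity lemma, as in \cite{EGM2014}.

Let $A \subseteq \cS$ have $\ld(A) = \alpha > 0$, and let $Y_A$ be the closure of $A^{(k)}$ in $\hZ$. Let $n \to \infty$ through an infinite set $\cN \subseteq \bN$. Under the map $y \mapsto (y/n, y) \in [0,1] \times \hZ$, the image of $\lambda$ converges weakly to $\mu \times \rho$, where
\[
\mu([0,t]) = t^{1/k} \qquad (0 \le t \le 1).
\]
For primes, this is the prime number theorem in arithmetic progressions. After passing to a subsequence, the image of $\nu$ converges to $g \cdot (\mu \times \rho)$ for some Borel function $g : [0,1] \times \hZ \to [0,1]$. We may assume that $g(t,b) = 0$ for $b \notin Y_A$. We call $g$ a \emph{profile} of $A$ along $\cN$, and write
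\[
g_t = g(t, \cdot), \qquad \phi(t) = \int g_t \dd\rho.
\]
From the definition of lower density,
\begin{equation} \label{lower}
\int_0^t \phi \dd\mu \ge \alpha t^{1/k} \qquad (0 < t \le 1).
\end{equation}

Call $t \in (0,1)$ \emph{regular} if, for each $\delta > 0$, it is a density point of $\{t' : \|g_{t'} - g_t\|_{L^1(\rho)} < \delta\}$. Almost every $t$ is regular, by Lebesgue's density theorem and the separability of $L^1(\rho)$. A \emph{configuration of length $s$} consists of regular points $t_1, \ldots, t_s$ and positive numbers $\gamma_1, \ldots, \gamma_s$ such that
\[
t_1 + \cdots + t_s = 1, \qquad \gamma_1 + \cdots + \gamma_s > 1,
\]
and such that each set $B_i = \{b : g(t_i,b) \ge \gamma_i\}$ has $\rho(B_i) > 0$.

\begin{prop} \label{transfer}
Let $s \ge 2k+3$. Take a configuration of length $s$, and a compact set $\cC \subseteq \hZ$ on which $\Psi_{\mathbf B} > 0$. For $n \in \cN$, let $\upsilon$ be a probability measure supported on integers $v$ with $0 \le v \le o(n)$ and $n - v \in \cC$. Suppose that
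\begin{equation} \label{restriction}
\int_\bT |\Fr\nu|^{s-1} |\Fr\upsilon| \ll n^{-1}.
\end{equation}
Then $\liminf_{n \in \cN} n (\nu^{*s} * \upsilon)(n) > 0$.
\end{prop}

\noindent By Lemma \ref{mean}, the hypothesis \eqref{restriction} always holds when $s > k^2+k$.

\begin{proof}
Put $r(y) = n(\nu^{*s} * \upsilon)(y)$. We first restrict to a subsequence along which $r(n)$ tends to its lower limit, so that we may pass to further subsequences freely.

\emph{Step 1: positivity on $\bR \times \hZ$.} Fix $\gamma_i' \in (0,\gamma_i)$ with $\sum_i \gamma_i' > 1$. Choose $c_0 > 0$ and an open set $\cC' \supseteq \cC$ on which $\Psi_{\mathbf B} \ge 2c_0$. For a small $\delta > 0$, let
\[
T_i = \{ t \in (0,1) : \|g_t - g_{t_i}\|_{L^1(\rho)} < \delta \}, \quad B_i(t) = \{ b \in B_i : g(t,b) \ge \gamma_i' \}.
\]
If $t \in T_i$, then $\rho(B_i \setminus B_i(t)) \le \delta/(\gamma_i - \gamma_i')$. By Lemma \ref{singular}(a), we can fix $\delta$ so that the density attached to $B_1(t_1'), \ldots, B_s(t_s')$ is at least $c_0$ on $\cC'$ whenever all $t_i' \in T_i$.

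Since $t_i$ is a density point of $T_i$, the continuous function $\1_{T_1} * \cdots * \1_{T_s}$ is positive at $1$. Also $\mu$ has density at least $1/k$. Let $\sigma_i$ be the restriction of $\mu \times \rho$ to $\{(t,b) : t \in T_i, \ b \in B_i(t)\}$. We conclude that there are $c_1 > 0$ and an open interval $J \ni 1$ such that
\begin{equation} \label{adelic}
\sigma_1 * \cdots * \sigma_s \ge c_1 \dd t \dd b \quad \text{on } J \times \cC'.
\end{equation}

\emph{Step 2: almost-periods.} Fix $\eps \in (0,1)$, and let $\Gamma = \{\theta : |\Fr\nu(\theta)| > \eps\}$. Suppose that $\theta_1, \ldots, \theta_L \in \Gamma$ satisfy $|\Fr\lambda(\theta_i - \theta_j)| \le \eps^2/4$ for $i \ne j$. For suitable unimodular $\zeta_i$, the Cauchy--Schwarz inequality gives
\[
(\eps L)^2 \le 2 \sum_y \lambda(y) \Big| \sum_{i \le L} \zeta_i e(\theta_i y) \Big|^2 \le 4L + \eps^2 L^2/2,
\]
so $L \le 8/\eps^2$. Taking a maximal such family and using \eqref{Weyl}, we can cover $\Gamma$ modulo $1$ by $d$ intervals of length $1/n$, where $d$ is independent of $n$. From now on, $\theta_1, \ldots, \theta_d \in [0,1]$ denote their centres. Fourier inversion and \eqref{restriction}, applied on $\Gamma$ and on its complement, show that
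\begin{equation} \label{period}
r(n-y) = r(n) + O(\eps) \quad \text{if} \quad \sup_{\theta \in \Gamma} |e(\theta y) - 1| \le \eps.
\end{equation}
The implied constant here is independent of $\eps$.

\emph{Step 3: the torus.} Call a bounded real sequence $\theta = \theta(n)$ \emph{major} if $\theta = \xi + O(1/n)$ for a fixed $\xi \in \bQ$, and \emph{minor} if $n|\theta - \xi| \to \infty$ for every $\xi \in \bQ$. The rational span $V$ of the sequences $\theta_1, \ldots, \theta_d$ is countable. By a diagonal argument, we may assume that each of its elements is major or minor. The major ones form a subspace $V_0$. The images of the $\theta_i$ in $V/V_0$ generate a free abelian group; let $\omega_1, \ldots, \omega_\ell \in V$ represent a basis. Then every non-trivial integer combination of the $\omega_j$ is minor, and each $\theta_i$ is the sum of a major sequence and an integer combination of the $\omega_j$.

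Put $G = \bR \times \hZ \times \bT^\ell$, and consider the homomorphism
\[
\iota : \bZ \to G, \qquad \iota(y) = (y/n, \ y, \ \omega_1 y, \ldots, \omega_\ell y).
\]
There is a neighbourhood $U$ of $0$ in $G$, independent of $n$, such that the condition in \eqref{period} holds whenever $\iota(y) \in U$.

By \eqref{Weyl}, we have $\Fr\lambda(\theta) \to 0$ for every minor $\theta$. Testing against characters, we see that $\iota_* \lambda$ converges to $\mu \times \rho \times \mathrm dz$. In the same way, summing geometric series shows that
\begin{equation} \label{flat}
\frac1n \sum_{y \in \bZ} \chi(\iota(y)) \to \int_G \chi
\end{equation}
for continuous, compactly supported $\chi$. Along a subsequence, $\iota_* \nu$ converges to a measure $\sigma = F \cdot (\mu \times \rho \times \mathrm dz)$, where $0 \le F \le 1$ and $\int F(t,b,z) \dd z = g(t,b)$ almost everywhere. Apply Lemma \ref{torus}, with parameters $\gamma_i'$, to the fibres of $F$. Together with \eqref{adelic}, this gives
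\begin{equation} \label{positive}
\sigma^{*s} \ge c_2 (\sigma_1 * \cdots * \sigma_s) \times \mathrm dz \ge c_1 c_2 \dd t \dd b \dd z \quad \text{on } J \times \cC' \times \bT^\ell,
\end{equation}
where $c_2 > 0$ is independent of $\eps$.

\emph{Step 4: conclusion.} We may assume that the image of $\upsilon$ under $v \mapsto \iota(n-v)$ converges to a probability measure $\pi$ on $K = \{1\} \times \cC \times \bT^\ell$. Take a continuous $\chi \ge 0$ of integral $1$, with compact support in $U$ so small that $K - \operatorname{supp} \chi \subseteq J \times \cC' \times \bT^\ell$. By \eqref{positive},
\[
\frac1n \sum_y r(n-y) \chi(\iota(y)) \to \iint \chi(x - x') \dd\sigma^{*s}(x') \dd\pi(x) \ge c_1 c_2.
\]
By \eqref{period} and \eqref{flat}, the left-hand side is $(1+o(1))(r(n) + O(\eps))$. Thus $\lim r(n) \ge c_1c_2 - O(\eps)$, which is positive for small $\eps$.
\end{proof}

\section{Sums of powers in the profinite integers} \label{Local}

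Sums of closed subsets of $\hZ$ are compact, so they are determined by their reductions modulo integers $W$. We may assume that $2^k R_k \mid W$, and that $q_p \mid W$ for every prime $p \mid W$.

Recall that a $p$-adic unit is a $k^{\mathrm{th}}$ power if and only if it is one modulo $q_p$. The $k^{\mathrm{th}}$ powers of units modulo $q_p$ form a group $H_p$ of order $h_p = (p-1)/(k,p-1)$, whose elements are distinct modulo $p$. We have $h_p = 1$ exactly when $p \mid R_k$. Otherwise $p$ is odd and $p^\tau (k,p-1)$ divides $k$, so
\begin{equation} \label{qh}
q_p = p^\tau \big( (k,p-1) h_p + 1 \big) \le k(h_p + 1) \le 3kh_p/2.
\end{equation}
Let $N$ be the kernel of $\bZ/W\bZ \to \prod_{p \mid W} \bZ/q_p\bZ$. The reduction $Z_W$ of $Z_\bP$ is the preimage of $\prod_{p \mid W} H_p$, and $\rho_\bP$ reduces to the uniform measure on $Z_W$.

\subsection{Sets of measure greater than one half}

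We begin with a variant of the compression arguments of Matom\"aki \cite{Mat2013} and Salmensuu \cite{Sal2021}.

\begin{lemma} \label{branch}
Let $X, X'$ be subsets of a finite product set $\Omega_1 \times \cdots \times \Omega_d$, each of density greater than $1/2$. Then elements of $X$ and $X'$ can be built one coordinate at a time as follows. At stage $i$, their $i^{\mathrm{th}}$ coordinates are chosen freely from non-empty sets $U, U' \subseteq \Omega_i$, which depend on the earlier choices and satisfy $|U| + |U'| > |\Omega_i|$.
\end{lemma}

\begin{proof}
For $\mathbf v \in (0,1)^d$, say that $X$ is \emph{$\mathbf v$-branching} if its fibre over $x_1$ is $(v_2, \ldots, v_d)$-branching for more than $v_1 |\Omega_1|$ elements $x_1 \in \Omega_1$. For $d = 0$, branching means non-empty. Integrating first over $v_1$, we see by induction that the set of $\mathbf v$ for which $X$ is $\mathbf v$-branching has measure equal to the density of $X$. Hence there is $\mathbf v$ such that $X$ is $\mathbf v$-branching and $X'$ is $(1-v_1, \ldots, 1-v_d)$-branching. At each stage, let $U$ and $U'$ consist of the coordinates whose fibres are branching for the remaining parameters.
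\end{proof}

\begin{prop} \label{half}
Let $m = 6k-2$, or let $k = 2$ and $m = 8$. If $Y_1, \ldots, Y_m \subseteq Z_\bP$ are closed and $\rho_\bP(Y_j) > 1/2$ for all $j$, then $Y_1 + \cdots + Y_m = m + R_k\hZ$.
\end{prop}

\noindent This confirms Salmensuu's conjecture \cite{Sal2021} that $O(k)$ summands suffice in the local problem. The bound $6k-2$ was obtained in \cite{LMRV} for moduli with no prime factor $p$ such that $p \mid k$ or $(p-1) \mid 2k$.

\begin{proof}
Work modulo $W$, and fix a target $y \equiv m \bmod R_k$. Choosing a base point in each coset of $N$ identifies $Z_W$ with $(\prod_{p \mid W} H_p) \times N$. Group the $Y_j$ into pairs, and apply Lemma \ref{branch} to each pair.

At a prime $p \mid R_k$, the sum is automatically $y$ modulo $q_p$. At any other prime $p \mid W$ we have $h_p \ge 2$, and the available sets satisfy
\[
\sum_{j \le m} (|U_j| - 1) \ge \frac m2 (h_p - 1) \ge q_p - 1.
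\]
The last step follows from \eqref{qh} if $m = 6k-2$, and from $q_p = 2h_p + 1$ if $k = 2$. By \eqref{Chowla}, we can make the sum congruent to $y$ modulo $q_p$. It remains to make the final coordinates sum to a prescribed element of $N$. This is possible because $|U| + |U'| > |N|$ implies $U + U' = N$.
\end{proof}

\begin{prop} \label{halfint}
Let $Y_1, \ldots, Y_m \subseteq Z_\bN$ be closed, with $\rho_\bN(Y_j) > \beta$ for all $j$. Then $Y_1 + \cdots + Y_m = \hZ$ in each of the following cases, where $C_0$ is an absolute constant and $2/0 = \infty$.
\begin{enumerate}[(a)]
\item $k$ is even, $\beta = 1 - 1/p_k$ and $m \ge C_0 k \log\log 3k$.
\item $k$ is odd, $1/2 \le \beta < 1$ and $m \ge 30k + \min\{2^k, \ 2/(\beta - 1/2)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $X_j$ of $x \in \bZ/W\bZ = \prod_{p^e \| W} \bZ/p^e\bZ$ with $x^k \in Y_j \bmod W$ has density greater than $\beta$. We assign $24k$ of these sets jointly to the primes $p \nmid R_k$, and $m_p$ further sets to each $p \mid R_k$. In each set, fix the coordinates at the primes to which it is not assigned, in such a way that the fibre has density greater than $\beta$. It suffices to show that each group of sets represents every target at its own primes.

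Let $p \nmid R_k$, and let $U \subseteq \bZ/p^e\bZ$ have density greater than $1/2$. As $(k,p-1) < p/2$, the set $U^{(k)}$ meets at least two classes modulo $p$. As $p \ge 3$, there are more than $p^e/6$ units in $U$, so $|U^{(k)}| > p^e/(6k)$. By Lemma \ref{Kneser}, any $12k$ such sets represent everything. Applying Lemma \ref{branch} to $12k$ pairs supplies this many such sets at each prime in turn.

Now let $p \mid R_k$, and let $U \subseteq \bZ/p^e\bZ$ have density greater than $\beta$. Since $\beta \ge 1 - 1/p$, the set $U$ contains a unit and a non-unit, so again $U^{(k)}$ meets two classes modulo $p$.

If $k$ is even, then $\beta \ge 2/3$, so $U$ contains more than $p^e/6$ units. On units, the $k^{\mathrm{th}}$ power map is at most $\varphi(q_p)$-to-one. By Lemma \ref{Kneser}, we may take $m_p = 12\varphi(q_p)$. Each $\varphi(q_p)$ divides $2k$. Each value $d$ arises at most twice, since $p$ must be $d+1$ or the largest prime factor of $d$. Thus $\sum_p m_p \ll \sum_{d \mid 2k} d \ll k \log\log 3k$, proving (a).

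If $k$ is odd, then $p = 2$, and the $k^{\mathrm{th}}$ power map permutes the units. By Lemma \ref{Kneser}, any $\lceil 2/\delta \rceil$ sets of density greater than $1/2$ represent everything, provided that each contains at least $\delta 2^e$ units. So we may take $m_2 = \lceil 2/(\beta - 1/2) \rceil$.

We may also take $m_2 = 2^k + 15$. This is clear if sixteen of the sets contain at least $2^e/8$ units. Otherwise, for eight of the sets $U$, the set $\{x : 2x \in U\}$ has density greater than $3/4$. By the previous paragraph with $\delta = 1/4$, these eight sets represent every multiple of $2^k$. Any $2^k - 1$ others represent every class modulo $2^k$, by \eqref{Chowla} applied to two-element subsets. This proves (b).
\end{proof}

\subsection{Sets of small measure}

Here we prove an inequality of Pr\'ekopa--Leindler type at each prime, and multiply these together. Zhao \cite{Zha2026} uses the same scheme, with a different inequality, for three squares.

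\begin{lemma} \label{PL}
Let $p \nmid R_k$, $t = 54k$ and $c \ge 3/2$. Given $f_1, \ldots, f_t : H_p \to [0,\infty)$, define
\[
F(y) = \max \Big\{ \prod_{j \le t} f_j(v_j)^{c/t} : v_j \in H_p, \ v_1 + \cdots + v_t = y \Big\}
\]
for $y \in \bZ/q_p\bZ$, an empty maximum being $0$. Writing $\mathbb E$ for the mean of a function over its domain, we have
\[
\mathbb E F \ge \kappa_p \prod_{j \le t} (\mathbb E f_j)^{c/t}, \qquad \kappa_p = \min \Big\{ 1, \ \frac{\max\{3/2, h_p/2\}^{8c/9 - 1}}{3k} \Big\}.
\]
\end{lemma}

\begin{proof}
Write $h = h_p$ and $q = q_p$. We may assume that all $\mathbb E f_j = 1$, and that $\max f_j$ is non-decreasing in $j$. Put $a = \max f_{6k} \ge 1$. For a level $0 < b \le 1$ and $j \le 6k$, let $U_j = \{v : f_j(v) \ge b\}$. Either $U_j = H_p$, or
\begin{equation} \label{level}
h < a|U_j| + b(h - |U_j|).
\end{equation}
Evaluating the other $48k$ functions at their maxima shows that $F \ge (ba^8)^{c/9}$ on a translate of $U = U_1 + \cdots + U_{6k}$.

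If $a \le 3/2$, take $b = 2-a$. Then \eqref{level} gives $|U_j| > h/2$, so $|U_j| - 1 \ge \lfloor h/2 \rfloor \ge h/3$. By \eqref{Chowla} and \eqref{qh}, we have $|U| = q$. Since $ba^8 \ge (2-a)a^2 \ge 1$, it follows that $\mathbb E F \ge 1$.

If $3/2 < a \le h/2$, take $b = 1/2$. Then $|U_j| > h/(2a) \ge 1$, so $|U_j| - 1 \ge h/(4a)$. By \eqref{Chowla} and \eqref{qh}, we have $|U| \ge q/a$. Since $ba^8 \ge a^6$, it follows that $\mathbb E F \ge a^{2c/3 - 1} \ge 1$.

Finally, if $a > \max\{3/2, h/2\}$, take $b = 1$. Then $U$ is non-empty and $q \le 3ka$, so $\mathbb E F \ge a^{8c/9-1}/(3k) \ge \kappa_p$.
\end{proof}

\begin{prop} \label{small}
There is $C_k \ge 1$, depending only on $k$, with the following property. Let $Y \subseteq Z_\bP$ be closed, with $\rho_\bP(Y) \ge \beta > 0$, and put
\[
\Delta = \min\{ C_k \beta^{-3/2}, \ \beta^{-4\log 3k} \}, \qquad m = 54k \lceil 2\Delta \rceil.
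\]
Then $mY$ is a coset of $Q\hZ$ for some positive integer $Q \le R_k \Delta$.
\end{prop}

\begin{proof}
Let $t$ and $c$ be as in Lemma \ref{PL}. Let $\varpi_1, \ldots, \varpi_d$ be the primes dividing $W$ but not $R_k$. Let $G_i \le \bZ/W\bZ$ consist of the multiples of $R_k \prod_{l > i} q_{\varpi_l}$, so that $G_0 = N$. Call a non-empty intersection of $Z_W$ with a coset of $G_i$ an \emph{$i$-cell}. We claim that if $Y_1, \ldots, Y_t$ are subsets of $i$-cells, with relative densities $\beta_1, \ldots, \beta_t$, then
\[
|Y_1 + \cdots + Y_t| \ge |G_i| \prod_{l \le i} \kappa_{\varpi_l} \prod_{j \le t} \beta_j^{c/t}.
\]
A $0$-cell is a full coset of $N$, and a sum of non-empty sets is at least as large as each summand. This gives the case $i = 0$. For $i \ge 1$, put $p = \varpi_i$. An $i$-cell is a union of $(i-1)$-cells of equal size, indexed by their residues $v \in H_p$. Let $f_j(v)$ be the relative density of $Y_j$ in the cell indexed by $v$. By induction, the sumset has at least $F(y) |G_{i-1}| \prod_{l < i} \kappa_{\varpi_l}$ elements congruent to $y$ modulo $q_p$. Summing over $y$ and applying Lemma \ref{PL} proves the claim.

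If $c = 3/2$, then $\kappa_p = 1$ for all but finitely many $p$, since $h_p \ge (p-1)/k$. In this case put $C_k = \prod_{p \nmid R_k} \kappa_p^{-1}$. If $c = 4\log 3k$, then all $\kappa_p = 1$. Taking $i = d$, with $W$ arbitrary, we find that $tY$ has Haar measure at least $1/(R_k\Delta)$.

The closed subgroup generated by $tY - tY$ is therefore $Q\hZ$, with $R_k \mid Q$ and $Q \le R_k\Delta$. A translate of $tY$ has relative measure at least $1/\Delta$ in this subgroup. Applying Lemma \ref{Kneser} in its finite quotients completes the proof.
\end{proof}

We pass from units to integers by splitting $\hZ$ into orbits under $\hZ^\times$.

\begin{prop} \label{smallint}
Let $Y \subseteq \hZ$ be closed, with $\rho_\bN(Y) = \beta > 0$, and let $0 < \eps \le 1/2$. Then $d^k \hZ \subseteq M(Y \cup \{0\})$ for some positive integers
\[
d \le \frac1{(1-\eps)\beta}, \qquad M \ll_k (\eps\beta)^{-3/2} \log(2/\beta).
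\]
\end{prop}

\begin{proof}
For $x \in \hZ$, let $Y_x = \{z \in Z_\bP : x^k z \in Y\}$. By Fubini's theorem, $\int \rho_\bP(Y_x) \dd x = \beta$. Hence $X = \{x : \rho_\bP(Y_x) \ge \eps\beta\}$ has Haar measure at least $(1-\eps)\beta$.

For $x \in X$, Proposition \ref{small} gives $m, Q \ll_k (\eps\beta)^{-3/2}$ such that $mY_x$ is a coset of $Q\hZ$. Elements of $Y_x$ are units, so by adding at most $Q$ copies of one of them we reach every coset. Therefore
\begin{equation} \label{ideal}
x^k \hZ \subseteq (m+Q)(Y \cup \{0\}).
\end{equation}

The pairs in $\hZ^2$ that generate the ideal $d_0\hZ$ have measure $1/(\zeta(2)d_0^2)$, and these measures sum to $1$. So two elements of $X$ generate $d_0\hZ$ for some $d_0 \ll \beta^{-2}$. Adjoining an element of $X$ outside the current ideal at least halves the index. Thus some $x_1, \ldots, x_L \in X$, with $L \ll \log(2/\beta)$, generate an ideal $d\hZ$ containing $X$. Comparing measures gives the bound for $d$. Finally $d^k\hZ = \sum_i x_i^k \hZ$, and we apply \eqref{ideal} to each $x_i$.
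\end{proof}

\section{Dense Waring over the primes and the integers} \label{Global}

\subsection{Finding configurations}

Fix $A \subseteq \cS$ with $\ld(A) = \alpha > 0$, and a profile $g$ along $\cN$. For $0 \le \beta < 1$, let $E_\beta$ be the set of regular $t$ with $\phi(t) > \beta$. Put
\[
\Lambda = \inf_{0 < t \le 1} \frac{|E_0 \cap (0,t)|}t.
\]
The density of $\mu$ is decreasing, so
\begin{equation} \label{rearrange}
\mu(E) \le |E|^{1/k}
\end{equation}
for measurable $E \subseteq [0,1]$. As $\phi \le \rho(Y_A) \1_{E_0}$ almost everywhere, \eqref{lower} yields
\begin{equation} \label{Lam}
1 \ge \Lambda \ge (\alpha/\rho(Y_A))^k \ge \alpha^k.
\end{equation}
It also follows from \eqref{lower} that $\phi \ge \alpha$ on a subset of positive measure of every interval $(0,t)$. By Lemma \ref{Dyson},
\begin{equation} \label{fill}
(0,1] \subseteq hE_0 \qquad (h \in \bN, \ h\Lambda > 1).
\end{equation}

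Let $1/2 \le \beta < 1$ and $m \ge 3$. Call $(\beta,m)$ a \emph{covering pair} if any $m-2$ closed subsets of $Z$, each of $\rho$-measure greater than $\beta$, sum to a coset of $R\hZ$. By Propositions \ref{half} and \ref{halfint}, we have the covering pairs
\begin{equation} \label{pairs}
\begin{array}{ll}
(1/2, \ 6k) & \text{if } \cS = \bP, \\
(1 - 1/p_k, \ O(k \log\log 3k)) & \text{if } \cS = \bN \text{ and } k \text{ is even}, \\
(1/2 + 1/k, \ 33k) & \text{if } \cS = \bN \text{ and } k \text{ is odd}.
\end{array}
\end{equation}
Say that $g$ is \emph{$s$-complete} if some configuration of length $s$ has $\Psi_{\mathbf B} > 0$ on $s + R\hZ$.

\begin{lemma} \label{complete}
Let $(\beta,m)$ be a covering pair, and let $s \ge m + 2k$. Then $g$ is $s$-complete under either of the following hypotheses.
\begin{enumerate}[(i)]
\item $\alpha > \beta$ and $(s-m)\Lambda > 1$.
\item $|E_\beta \cap (0,1/m)| > 0$, $m \le (1-\beta)s$ and $s\alpha^k > 1$.
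\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation} \label{target}
1 \in mE_\beta + (s-m)E_0.
\end{equation}
In case (i), pick $t_0 \in E_\beta \cap (0,1/m)$, and apply \eqref{fill} to $1 - mt_0$.

In case (ii), let $0 < t \le 1$, and define $x \ge y \ge 0$ by
\[
|E_0 \cap (0,t)| = x^k t, \qquad |E_\beta \cap (0,t)| = y^k t.
\]
Almost everywhere $\phi \le \beta\1_{E_0} + (1-\beta)\1_{E_\beta}$. By \eqref{lower} and \eqref{rearrange},
\[
\alpha \le \beta x + (1-\beta) y \le \frac{s-m}s x + \frac ms y.
\]
Convexity now gives $(s-m)x^k + my^k \ge s\alpha^k > 1$. Let $t_0 < 1/m$ be the essential infimum of $E_\beta$, and put $E' = (E_\beta - t_0) \cap (0,\infty)$. Then $|E' \cap (0,t)|$ is positive and at least $|E_\beta \cap (0,t)|$. Applying Lemma \ref{Dyson} to $m$ copies of $E'$ and $s-m$ copies of $E_0$, with $T = 1 - mt_0$, gives \eqref{target}.

So $1 = t_1 + \cdots + t_s$, with $t_1, \ldots, t_m \in E_\beta$ and the other points in $E_0$. For $i \le m-2$, choose $\gamma_i > 0$ so small that $\rho(B_i) > \beta$. For $i > m-2$ take $\gamma_i = \phi(t_i)$, so that $\rho(B_i) > 0$. This is a configuration, because $\gamma_{m-1} + \gamma_m > 2\beta \ge 1$. Lemma \ref{singular}(b) finishes the proof.
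\end{proof}

When the first condition in (ii) fails, the set $A$ must be spread over a longer range of sizes.

\begin{lemma} \label{spread}
Let $0 < \beta < 1$ and $m \in \bN$. If $|E_\beta \cap (0,1/m)| = 0$, then $\alpha \le \beta$ and
\[
\Lambda \ge \min \Big\{ \frac1m, \ \alpha^k \Big( \beta + \frac{1-\beta}k \Big)^{-k} \Big\}.
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{lower}. Let $0 < t \le 1$, and suppose that $|E_0 \cap (0,t)| = lt$ with $l \le 1/m$. On $[1/m,1]$, the density of $\mu$ is at most $m^{1-1/k}/k$. Therefore
\[
\alpha t^{1/k} \le \beta (lt)^{1/k} + (1-\beta) \frac{lt \, m^{1-1/k}}k \le (lt)^{1/k} \Big( \beta + \frac{1-\beta}k \Big). \qedhere
\]
\end{proof}

\subsection{The optimal thresholds}

To prove Theorems \ref{thm1} and \ref{thm2}, it suffices to show that $n\nu^{*s}(n) \gg 1$ for large admissible $n$. If this fails, then $n\nu^{*s}(n) \to 0$ along some set $\cN$ of admissible integers on which $A$ has a profile $g$. By Proposition \ref{transfer} with $\upsilon = \delta_0$, this profile cannot be $s$-complete. It is therefore enough to prove that every profile is $s$-complete.

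\begin{proof}[Proof of Theorem \ref{thm1}]
If $s \ge 12k$, apply Lemma \ref{complete}(ii) with the pair $(1/2, 6k)$. Its first condition holds because $\alpha > 1/2$. If $k = 2$ and $s \ge 14$, then $(1/2,10)$ is a covering pair by Proposition \ref{half}. Since $4\Lambda \ge 4\alpha^2 > 1$, Lemma \ref{complete}(i) applies.
\end{proof}

In the next proofs $C$ is large, and $s \ge \max\{k^2, C\}$. In particular $s \ge k\sqrt C$, and $s \ge 6m + 2k$ for each pair $(\beta,m)$ in \eqref{pairs}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $k$ is even, and take $(\beta,m)$ from \eqref{pairs}, so that $\alpha > \beta$. If $mp_k \le s$, then Lemma \ref{complete}(ii) applies. Otherwise $C \le s < m(k+1)$, so $k$ is large. Also $k/p_k < km/s \le m/k$, whence
\[
\Lambda \ge (1 - 1/p_k)^k \ge \exp(-2m/k) \ge (\log 3k)^{-O(1)}.
\]
As $s - m \ge k^2/2$, Lemma \ref{complete}(i) applies.

Now suppose that $k$ is odd, and let $(\beta_1,m_1) = (1/2 + 1/k, 33k)$. Then $m_1 \le s/6 \le (1-\beta_1)s$. If $|E_{\beta_1} \cap (0,1/m_1)| > 0$, we are done by Lemma \ref{complete}(ii). If not, then Lemma \ref{spread} and $\alpha > 1/2$ give
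\[
\Lambda \ge \min\{ 1/m_1, \ (1 + 3/k)^{-k} \} = 1/(33k).
\]
Put $\beta = \max\{1/2, s^{-1/k}\} < \alpha$. By Proposition \ref{halfint}(b), there is a covering pair $(\beta,m)$ with
\[
m \le 31k + \min\{ 2^k, \ 2/(\beta - 1/2) \}.
\]
By Lemma \ref{complete}(i), it suffices to check that $s - m > 33k$. This is clear if $s \ge 2^k + Ck$. If $s \le 2^k - Ck$, then
\[
\beta - \frac12 \ge \frac1{2k} \log \frac{2^k}s \ge \frac1{2k} \log\Big( 1 + \frac{Ck}s \Big) \ge \frac C{2(s + Ck)}.
\]
Thus $m \le 35k + 4s/C$, and again $s - m > 33k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equi}]
We may take $g(t,b) = \alpha\1_Z(b)$. Then $t_i = 1/s$ and $\gamma_i = \alpha$ define a configuration with all $B_i = Z$. By \eqref{pairs} and Lemma \ref{singular}(b), the profile is $s$-complete.
\end{proof}

\subsection{Arbitrary positive density}

For sparse sets, we solve the congruence problem using bounded elements of $A$.

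\begin{lemma} \label{bounded}
Let $s_1 > k^2+k$ and $s_1 \ge \Lambda^{-1} + \alpha^{-1} + 2$. Then $s_1Y_A$ contains a coset $\cC$ of an open subgroup of $\hZ$ with the following property. If $V$ is a finite set of non-negative integers and $\cN \subseteq V + \cC$, then every large $n \in \cN$ lies in $V + s_1A^{(k)}$.
\end{lemma}

\begin{proof}
Let $m = \lfloor 1/\alpha \rfloor + 1$, and choose a regular $t_0 < 1/m$ with $\phi(t_0) \ge \alpha$. By \eqref{fill}, we can add $s_1 - m$ points of $E_0$ to $m$ copies of $t_0$ to obtain the sum $1$. With $\gamma_i = \phi(t_i)$, these points form a configuration. The function $\Psi_{\mathbf B}$ is continuous, non-zero and supported in $s_1Y_A$, so it is positive on a coset $\cC \subseteq s_1Y_A$ of an open subgroup. Now apply Proposition \ref{transfer} with $\upsilon = \delta_v$, where $v \in V$ is chosen so that $n - v \in \cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
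Suppose that $\cN$ is an infinite set of unrepresented integers $n \equiv sa_0^k \bmod D$, along which $A$ has a profile $g$. As $R_k \mid D$, these integers are admissible. If $|E_{1/2} \cap (0,1/(6k))| > 0$, then $g$ is $s$-complete by Lemma \ref{complete}(ii), and Proposition \ref{transfer} gives a contradiction.

Otherwise, Lemma \ref{spread} gives $\alpha \le 1/2$ and
\[
\Lambda \ge \min \Big\{ \frac1{6k}, \ \Big( \frac{2k}{k+1} \Big)^k \alpha^k \Big\} \ge \frac{16}{9s}.
\]
Here $s > \alpha^{-k} \ge 2^k$ and $\alpha^{-1} < \sqrt s$. Since $s \ge C$, Lemma \ref{bounded} applies with $s_1 = \lceil 2s/3 \rceil$. It provides a coset $\cC \subseteq s_1a_0^k + D\hZ$.

By \eqref{Lam}, we may apply Proposition \ref{small} to $Y = Y_A \cap Z_\bP$ with $\beta = \alpha$. We claim that $k\Delta \ll s^{3/4}$. If $k$ exceeds an absolute constant, this holds because $k \le s^{1/2}$ and $\Delta \le s^{4(\log 3k)/k} \le s^{1/4}$. For the remaining $k$, it holds because $\Delta \ll \alpha^{-3/2} \le s^{3/4}$. Hence $s_2 = s - s_1 \ge m + \Delta$.

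The set $mY$ is a coset of $Q\hZ$, where $D \mid Q$ and $Q/D \le \Delta$. The set $A^{(k)} - a_0^k$ contains $0$ and generates $D\bZ/Q\bZ$, so its $(s_2-m)$-fold sumset is the whole of this group. Consequently $s_2Y_A = s_2a_0^k + D\hZ$, and $s_2A^{(k)}$ is dense in this coset. As $n$ runs over $\cN$, the sets $n - \cC$ run over finitely many open subsets of the coset. Thus $\cN \subseteq V + \cC$ for some finite $V \subseteq s_2A^{(k)}$. By Lemma \ref{bounded}, every large $n \in \cN$ is represented, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $\beta = \rho_\bN(Y_A)$, so that $\alpha \le \beta \le 1$ by \eqref{Lam}. Apply Proposition \ref{smallint} to $Y_A$ with $\eps = \alpha^{1/6}/2$. This gives
\[
d^k \le \beta^{-k} + O_k(\alpha^{1/6-k}), \qquad M \ll_k \alpha^{-7/4} \log(2/\alpha) \ll \alpha^{1/6-k}.
\]
Since $\gcd(A) = 1$, the set $A^{(k)}$ generates $\bZ/d^k\bZ$. Hence the $(M + d^k)$-fold sumset of $A^{(k)} \cup \{0\}$ is dense in $\hZ$.

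By \eqref{Lam}, Lemma \ref{bounded} applies to every profile with
\[
s_1 = \lceil (\beta/\alpha)^k + \alpha^{-1} \rceil + k^2 + k.
\]
By density, we can choose the finite set $V$ inside the sumset above. Thus every infinite set of positive integers contains a sum of at most $s_1 + M + d^k$ elements of $A^{(k)}$, and so all large integers are such sums. Finally, the numbers $(\beta/\alpha)^k$ and $\beta^{-k}$ are at least $1$ and have product $\alpha^{-k}$. Their sum is therefore at most $\alpha^{-k} + 1$, and the theorem follows.
\end{proof}

\subsection{Fewer variables}

We finish by inserting the classical method of diminishing ranges into Proposition \ref{transfer}.

\begin{proof}[Proof of Theorem \ref{thm5}]
Take $(\beta,m)$ from \eqref{pairs}, and suppose first that $\alpha > \beta$. Put $r = \lceil 2k\log k \rceil$ and $s_1 = s - 2r$. The hypotheses give $s_1 \ge \alpha^{-k} + m + 2k$. By \eqref{Lam} and Lemma \ref{complete}(i), every profile is $s_1$-complete.

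Define
\[
P_1 = P/\log P, \qquad P_{i+1} = P_i^{1-1/k}/\log P, \qquad A_i = A \cap (\alpha P_i/2, P_i].
\]
Then $|A_i| \gg P_i/\log P$. Distinct elements of $A_i^{(k)}$ differ by $\gg P_i^{k-1}$, whereas $P_{i+1}^k = o(P_i^{k-1})$. Hence the sums $a_1^k + \cdots + a_r^k$ with $a_i \in A_i$ are distinct. Since $k(1-1/k)^r \le 1/k$, their number is
\[
\gg P^{k - k(1-1/k)^r} (\log P)^{-O(1)} \gg nP^{-2/k}.
\]
Let $\upsilon_0$ be the uniform probability measure on these sums, and put $\upsilon = \upsilon_0 * \upsilon_0$. As $s_1 \ge 2k+5$, Lemma \ref{mean} gives \eqref{restriction} with $s_1$ in place of $s$. The support of $\upsilon$ consists of integers $v \in 2rA^{(k)}$ with $v = o(n)$ and $v \equiv 2r \bmod R$. Proposition \ref{transfer}, with $\cC = s_1 + R\hZ$, now shows that no infinite set of admissible integers is unrepresented.

In the remaining case $\cS = \bN$, $k$ is odd and $1/2 < \alpha \le 1/2 + 1/k$, so that $\alpha^{-k} \ge 2^{k-3}$. Let $C$ be the constant in Theorem \ref{thm2}. If $C'$ is large enough, there is an integer $s_1 \le s$ with
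\[
s_1 > \max\{\alpha^{-k}, \ k^2+k, \ C\}, \qquad |s_1 - 2^k| \ge Ck.
\]
Fix $a \in A$, and apply Theorem \ref{thm2}, with $s_1$ summands, to $n - (s-s_1)a^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou1989}
J. Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J. Math. \textbf{67} (1989), 291--311.

\bibitem{BDG2016}
J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.

\bibitem{CLM}
S. Chow, Z. L. Lim and A. Mudgal, \emph{Generalised Fermat equations in dense variables over finite fields and rings}, arXiv:2601.00135.

\bibitem{Dys1945}
F. J. Dyson, \emph{A theorem on the densities of sets of integers}, J. London Math. Soc. \textbf{20} (1945), 8--14.

\bibitem{EGM2014}
S. Eberhard, B. Green and F. Manners, \emph{Sets of integers with no large sum-free subset}, Ann. of Math. (2) \textbf{180} (2014), 621--652.

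\bibitem{Gao}
M. Gao, \emph{A density version of Waring--Goldbach problem}, arXiv:2308.06286.

\bibitem{Gr2005}
B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. (2) \textbf{161} (2005), 1609--1636.

\bibitem{GR2005}
B. Green and I. Z. Ruzsa, \emph{Sum-free sets in abelian groups}, Israel J. Math. \textbf{147} (2005), 157--188.

\bibitem{Hua1965}
L. K. Hua, \emph{Additive theory of prime numbers}, Transl. Math. Monogr. \textbf{13}, American Mathematical Society, Providence, RI, 1965.

\bibitem{KW2017}
A. V. Kumchev and T. D. Wooley, \emph{On the Waring--Goldbach problem for seventh and higher powers}, Monatsh. Math. \textbf{183} (2017), 303--310.

\bibitem{LMRV}
M. T. Lacey, H. Mousavi, Y. Rahimi and M. N. Vempati, \emph{Density bounds in Hua's theorem for prime squares}, arXiv:2610.22747.

\bibitem{LP2010}
H. Li and H. Pan, \emph{A density version of Vinogradov's three primes theorem}, Forum Math. \textbf{22} (2010), 699--714.

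\bibitem{Lim2025}
Z. L. Lim, \emph{On the density version of quadratic Waring's problem and the quadratic Waring--Goldbach problem}, arXiv:2508.14939.

\bibitem{Mac1961}
A. M. Macbeath, \emph{On measure of sum-sets III: the continuous $\alpha+\beta$ theorem}, Proc. Edinburgh Math. Soc. (2) \textbf{12} (1960/61), 209--211.

\bibitem{Mat2013}
K. Matom\"aki, \emph{Sums of positive density subsets of the primes}, Acta Arith. \textbf{159} (2013), 201--225.

\bibitem{Sal2021}
J. Salmensuu, \emph{A density version of Waring's problem}, Acta Arith. \textbf{199} (2021), 383--412; corrected version, arXiv:2003.04918.

\bibitem{Sch1933}
L. Schnirelmann, \emph{\"Uber additive Eigenschaften von Zahlen}, Math. Ann. \textbf{107} (1933), 649--690.

\bibitem{Sha2014}
X. Shao, \emph{A density version of the Vinogradov three primes theorem}, Duke Math. J. \textbf{163} (2014), 489--512.

\bibitem{TV2006}
T. Tao and V. H. Vu, \emph{Additive combinatorics}, Cambridge Stud. Adv. Math. \textbf{105}, Cambridge University Press, Cambridge, 2006.

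\bibitem{Vau1997}
R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd edition, Cambridge University Press, Cambridge, 1997.

\bibitem{Woo2019}
T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. London Math. Soc. (3) \textbf{118} (2019), 942--1016.

\bibitem{Zha2026}
G. Zhao, \emph{On sums of dense subsets of squares and prime squares}, arXiv:2612.22497.

\end{thebibliography}
\end{document}
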